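\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\def\fm{\mathfrak m}
\def\ctensor{\mathbin{\widehat\otimes}}

\begin{document}

\title[Poincar\'e series with no pole]{Poincar\'e series with no pole at the radius of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Poincar\'e series of a finitely generated module over a commutative local ring need not have a pole at its radius of convergence. Over a Koszul algebra of length $9$, the whole circle of convergence can be a natural boundary. Non-polar singularities occur over the tensor square of every Golod algebra that is not a hypersurface.
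\end{abstract}

\maketitle

\section*{Introduction}

Suppose that $M$ is a finitely generated module of infinite projective dimension over a commutative Noetherian local ring $(R,\fm,k)$. The growth of its Betti numbers $\beta_n(M)$ is governed by the Poincar\'e series $P^R_M(t)=\sum_n\beta_n(M)t^n$ near its radius of convergence $\rho$. The number $\lambda=1/\rho$ is the \emph{curvature} of $M$. This paper concerns the following question:
\begin{center}
\emph{Is $\rho$ always a pole of $P^R_M(t)$?}
\end{center}

The answer is yes when the series is rational. Anick \cite{A1} showed that $P^R_k$ can be irrational, and Jacobsson \cite{J} that $P^R_M$ can be irrational when $P_k^R$ is rational. Anick and Gulliksen \cite{AG} showed that, up to rational dependence, Poincar\'e series are as varied as Hilbert series of finitely presented graded algebras. These results do not say whether the irregularity can reach the dominant singularity. For Hilbert series and for loop spaces, that singularity has been studied since \cite{Ba,FT,A2}; see \cite{LLL} for recent progress.

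For modules, Avramov \cite[Problem 4.3.9]{Av} asked whether $\beta_n(M)\sim\alpha\lambda^n$ when $\lambda>1$. Lyle \cite{L} recently proved that $\beta_n(M)\geq a\lambda^n$ for some $a>0$, so that $P_M^R$ always diverges at $\rho$, as it would at a pole. He also observed that a factor $n^{d-1}$ has to be allowed, as it would for a pole of order $d$. Our question is thus the analytic version of Avramov's problem that remains after Lyle's work. Its answer is negative, even over very small rings:

\begin{thm}\label{intro1}
Let $k$ be any field, let $e\geq2$, and set
$$
R=k[x_1,\dots,x_e,y_1,\dots,y_e]\big/\big((x_1,\dots,x_e)^2+(y_1,\dots,y_e)^2\big).
$$
For arbitrarily small numbers $\varepsilon>0$ there is a finitely generated graded $R$-module $M$, with $\fm^2M=0$, that has the following properties.
\begin{enumerate}
\item The series $P_M^R$ has radius of convergence $1/e$, and it does not extend meromorphically across any point of the circle $|t|=1/e$.
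\item There are constants $\alpha,c,C>0$ and $\alpha'$ such that, for all large $n$,
$$
c\,n^{-\varepsilon}\ \leq\ \frac{\beta_n(M)}{e^n}-(\alpha n+\alpha')\ \leq\ C\,n^{-\varepsilon}.
$$
\end{enumerate}
\end{thm}

Theorem~\ref{main} gives a formula for the series. The ring is Koszul, is defined by monomials, and has $P_k^R=(1-et)^{-2}$. Nevertheless no linearly recurrent sequence approximates $\beta_n(M)$ with error $O(\theta^n)$ for any $\theta<e$. For $e=2$ this is the ring over which Roos \cite{R} found modules whose Poincar\'e series have no common denominator.

The phenomenon is not confined to Artinian or monomial rings. If $A=k[[\underline x]]/I(\underline x)$, we write $A\ctensor A=k[[\underline x,\underline y]]/(I(\underline x)+I(\underline y))$.

\begin{thm}\label{intro2}
Let $A=k[[\underline x]]/I$ be a Golod ring. The Poincar\'e series of every finitely generated $A\ctensor A$-module of infinite projective dimension has a pole at its radius of convergence if and only if $A$ is a hypersurface.
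\end{thm}

Here regular rings count as hypersurfaces. We do not decide the case $M=k$, nor the corresponding question for loop spaces; see Remark~\ref{residue}.

The Ext algebra of $A\ctensor A$ contains two commuting free algebras, which we use as the two halves of a tape. Encoding finite presentations in such a pair is familiar from \cite{AG}. The idea of making the kernel of a matrix count the complete runs of a machine comes from the work of Austin \cite{Au} and Grabowski \cite{Gr} on the Atiyah problem. To place a singularity at $\rho$ itself, we use a machine that carries a short counter through an exponentially longer word that is \emph{completely arbitrary}. Its runs then have the same exponential growth as the Ext algebra, but the lengths of tape that they visit are lacunary.

The last section contains an explicit example, and an example that is an ideal in a normal domain. It also shows that the equality of the two growth rates in Theorem~\ref{intro1} is essential for modules of maximal curvature.

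\section{Conventions and preliminary results}\label{prelim}

We work with quotients of power series rings over a field $k$, and modules over them are finitely generated. We write $E_R=\Ext_R^*(k,k)$ for the Ext algebra with its composition product. If $X$ is a complex with finitely generated total homology, then $\Ext^n_R(X,k)=\Hom_{D(R)}(X,k[n])$ is the degree $n$ part of a graded left $E_R$-module. Its dimension $\beta_n(X)$ is the rank of the $n$-th term of the minimal free resolution of $X$, and we set $P_X^R=\sum_n\beta_n(X)t^n$.

If $R=A\ctensor A$, then the minimal resolution of $k$ over $R$ is the tensor product of two copies of the one over $A$. Consequently $E_R=E_A\otimes_kE_A$ as graded algebras, with the usual sign rule, and $P_k^R=(P_k^A)^2$.

\begin{definition}
An \emph{alphabet} for $A$ is a finite set $\Sigma$ of homogeneous elements of positive degree in $E_A$ such that the subalgebra $F$ generated by $\Sigma$ is the free associative algebra on $\Sigma$, and $E_A$ is a free graded right $F$-module. We set
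$$
\sigma(t)=\sum_{x\in\Sigma}t^{\deg x},
$$
so that $F$ has Hilbert series $1/(1-\sigma)$. The \emph{length} of a word in $\Sigma$ is its number of letters, and its \emph{degree} is the sum of their degrees.
\end{definition}

\begin{prop}\label{alphabets}
\begin{enumerate}
\item The ring $A=k[x_1,\dots,x_e]/(x_1,\dots,x_e)^2$ has an alphabet with $\sigma=et$, and $P_k^A=1/(1-\sigma)$.
\item A Golod ring $A$ of embedding dimension $r$ has an alphabet such that $P_k^A=(1+t)^r/(1-\sigma)$. If $A$ is not a hypersurface, this alphabet has at least two letters.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)$ Here $E_A$ is the tensor algebra on $\Ext^1_A(k,k)$.

$(2)$ The algebra $E_A$ is the enveloping algebra of the homotopy Lie algebra $\pi^*(A)$. By a theorem of Avramov and L\"ofwall, for a Golod ring the Lie subalgebra $\pi^{\geq2}(A)$ is free, with $\dim_kH_i(K)$ generators of degree $i+1$ for each $i\geq1$. Here $K$ is the Koszul complex on a minimal set of generators of the maximal ideal; see \cite[\S10.2]{Av}. Let $\Sigma$ be a set of free generators. Then $F$ is the enveloping algebra of $\pi^{\geq2}(A)$. By the Poincar\'e--Birkhoff--Witt theorem, $E_A$ is free over $F$ on a basis with generating function $(1+t)^r$. Finally, $\dim_kH_1(K)$ is the minimal number of relations of $A$.
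\end{proof}

The following standard construction turns a matrix over $E_R$ into an $R$-module.

\begin{prop}\label{realize}
Let $\varphi\colon L_1\to L_0$ be a degree-preserving map of finitely generated graded free left $E_R$-modules. Suppose that the generators of $L_0$ have degrees in $[0,j-1]$ and those of $L_1$ have degrees in $[1,j]$. Let $w_i(t)$ be the polynomial counting the generators of $L_i$ by degree, and let $\kappa(t)$ be the Hilbert series of $\ker\varphi$. Then there are an $R$-module $M$ and a polynomial $p(t)$ of degree less than $j$ such that
$$
p+t^jP_M^R=(w_0-w_1)P_k^R+(1+t^{-1})\,\kappa .
$$
The module $M$ is a submodule of $\fm G$ for a free module $G$. If $R$ is a graded Artinian Koszul algebra, then $M$ may be taken graded.
\end{prop}

\begin{proof}
Let $X_i$ be the direct sum of one copy of $k[a]$ for each generator of $L_i$ of degree $a$, so that $L_i=\Ext^*_R(X_i,k)$. Since $\Hom_{D(R)}(k[a],k[a'])=E_R^{a'-a}$, the matrix of $\varphi$ defines a morphism $X_0\to X_1$ inducing $\varphi$. Complete it to an exact triangle $X\to X_0\to X_1\to X[1]$. The long exact sequence of $\Ext_R(-,k)$ gives
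$$
\beta_n(X)=\dim_k(\coker\varphi)^n+\dim_k(\ker\varphi)^{n+1}.
$$
The Hilbert series of $\coker\varphi$ is $(w_0-w_1)P_k^R+\kappa$, so $P_X^R$ is the right-hand side of the asserted formula.

The homology of $X$ lies in degrees $0,\dots,j-1$. Let $G_\bullet$ be its minimal free resolution, and set $M=\coker(G_{j+1}\to G_j)$. Then $G_{\geq j}$ is a minimal resolution of $M$, so $\beta_n(M)=\beta_{n+j}(X)$. Moreover $M$ embeds in $\fm G_{j-1}$, because $H_j(X)=0$. In the Koszul case $E^n_R$ is concentrated in a single internal degree, and the same construction works in the graded derived category with $k(-a)[a]$ in place of $k[a]$.
\end{proof}

We also use two classical facts about a power series with finite positive radius of convergence $\rho$; see \cite[Chapter VII]{T}. \emph{Pringsheim's theorem} says that if the coefficients are nonnegative, then the series has no holomorphic continuation across $t=\rho$. \emph{Hadamard's gap theorem} says that if the exponents $n_0<n_1<\cdots$ that occur satisfy $\liminf n_{g+1}/n_g>1$, then the series has no holomorphic continuation across any point of $|t|=\rho$.

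\section{Rewriting systems and Betti numbers}\label{systems}

Fix an alphabet $\Sigma$ for $A$, and set $R=A\ctensor A$. We will show that the runs of a reversible machine with tape alphabet $\Sigma$ are recorded in the Betti numbers of an $R$-module.

\begin{definition}
Let $Q$ be a finite set of \emph{states}, each having a nonnegative integer degree. A \emph{configuration} is an expression $u\,q\,v$, where $q\in Q$ and $u,v$ are possibly empty words in $\Sigma$. Its degree is $\deg u+\deg q+\deg v$. A configuration $c'$ \emph{extends} a configuration $c$ if $c'=ucv$ for some words $u,v$. These words are then unique.

A \emph{system} consists of $Q$ and three finite lists:
\begin{itemize}
\item \emph{moves} $c\to c'$, where $c$ and $c'$ are configurations of the same positive degree;
\item \emph{start patterns}, which are configurations of positive degree;
\item \emph{stop patterns}, which are configurations of positive degree.
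\end{itemize}
We call the members of the three lists \emph{instructions}. The \emph{graph} of the system has the configurations as vertices, and has an edge $ucv\to uc'v$ for each move $c\to c'$ and each pair of words $u,v$.

The system is \emph{reversible} if the following three conditions hold.
\begin{enumerate}
\item No configuration extends two members of the list formed by the left sides of the moves and the stop patterns.
\item No configuration extends two members of the list formed by the right sides of the moves and the start patterns.
\item The graph has no directed cycles.
\end{enumerate}
A \emph{run} is a directed path from a configuration extending a start pattern to a configuration extending a stop pattern. Its degree is the common degree of its vertices.
\end{definition}

\begin{thm}\label{runs}
Given a reversible system, let $w_0(t)$, $w_1(t)$ and $N(t)$ count its states, its instructions and its runs by degree. For any integer $j$ that is larger than the degree of every state and at least the degree of every instruction, there are an $R$-module $M$ and a polynomial $p$ of degree less than $j$ such that
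$$
p+t^jP_M^R=P_k^R\cdot\Big(w_0-w_1+(1+t^{-1})(1-\sigma)^2N\Big).
$$
The last two assertions of Proposition~\ref{realize} hold for $M$.
\end{thm}

\begin{proof}
Let $H=F\otimes_kF\subseteq E_R$. Let $H_0$ be the free graded left $H$-module on the states, and $H_1$ the one on the instructions. Write $\bar v$ for the word $v$ read backwards, and identify the configuration $u\,q\,v$ with $(u\otimes\bar v)q\in H_0$. The configurations form a $k$-basis of $H_0$, and
$$
(u\otimes\bar v)\,c=\pm\,ucv
$$
for every configuration $c$ and all words $u,v$. Define a degree-preserving $H$-linear map $\psi\colon H_1\to H_0$ by sending a move $c\to c'$ to $c-c'$, and sending a start or stop pattern to itself.

The elements $(u\otimes\bar v)\iota$, where $\iota$ is an instruction, form a $k$-basis of $H_1$. Those for which $\iota$ is a move correspond to the edges of the graph, and $\psi$ sends an edge $c_1\to c_2$ to $\pm c_1\pm c_2$. Each remaining basis element is sent to $\pm c$ for a single vertex $c$. We think of it as a start or stop \emph{mark} on $c$.

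By condition $(1)$, each vertex has at most one outgoing edge or stop mark in total. By condition $(2)$, it has at most one incoming edge or start mark in total. There are only finitely many vertices of each degree, so by condition $(3)$ every connected component of the graph is a finite directed path. A start mark can occur only on its first vertex, and a stop mark only on its last. Thus the runs are exactly the components with two marks.

As a map of vector spaces, $\psi$ is the direct sum of its restrictions to the components. Consider a component with $n$ vertices. The images of its $n-1$ edges are linearly independent, and together with the image of either mark they form a basis for the span of the vertices. This holds whatever the signs are. Hence the kernel has dimension $1$ on a component with two marks, and is zero on any other component. It follows that $\ker\psi$ has Hilbert series $N(t)$.

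Since $E_A$ is free over $F$, the algebra $E_R$ is a free right $H$-module, on a basis with generating function $(1-\sigma)^2P_k^R$. Therefore the kernel of $\varphi=E_R\otimes_H\psi$ has Hilbert series $(1-\sigma)^2P_k^R\,N$. Now apply Proposition~\ref{realize}.
\end{proof}

\section{A moving counter and the radius of convergence}\label{counter}

Both theorems of the introduction follow from the next result.

\begin{thm}\label{main}
Let $\Sigma$ be an alphabet for $A$, and set $R=A\ctensor A$. Let $b\geq2$, and let $d_0,\dots,d_{b-1},\#$ be $b+1$ distinct words in $\Sigma$ of the same length. Suppose that $d_0,\dots,d_{b-1}$ all have degree $\delta$, and let $\omega=\deg\#$. Set
$$
\Lambda(t)=\sum_{g\geq0}t^{g\delta}\,\sigma(t)^{b^g},
\qquad
w(t)=3+\sigma-(2b+1+b\sigma)\,t^\delta-(3+2\sigma)\,t^\omega .
$$
Then there are an $R$-module $M$, an integer $j\geq1$ and a polynomial $p$ such that
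\begin{equation}\label{formula}
p+t^jP_M^R=P_k^R\cdot\Big(w+(1+t)\,t^{2\omega-1}\Lambda\Big).
\end{equation}
The last two assertions of Proposition~\ref{realize} hold for $M$.
\end{thm}

\begin{remark}
The factor $\sigma^{b^g}$ counts \emph{all} words of length $b^g$, so it equals $1$ at the point where $\sigma=1$. If the machine below could pass over only a proper subset of the letters, then $\Lambda$ would converge beyond that point.
\end{remark}

We call the $d_i$ \emph{digits} and $\#$ the \emph{wall}, and we write $d_*=d_{b-1}$. Take three states $C,D,S$ of degree $0$, and a state $T_x$ of degree $\deg x$ for each $x\in\Sigma$. The only start pattern is $D\,\#$, and the only stop pattern is $C\,\#$. The moves are as follows, where $x$ ranges over $\Sigma$:
$$
\begin{array}{lll@{\qquad}lll}
(1)& C\,d_*\to d_*\,C, & & (5)& S\,d_i\to d_i\,S & (0\leq i\leq b-1),\\[2pt]
(2)& C\,d_i\to D\,d_{i+1} & (0\leq i\leq b-2), & (6)& S\,\#\,x\to T_x\,\#, & \\[2pt]
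(3)& d_*\,D\to D\,d_0, & & (7)& d_i\,T_x\to T_x\,d_i & (0\leq i\leq b-1),\\[2pt]
(4)& \#\,D\to\#\,S, & & (8)& \#\,T_x\to x\,\#\,C. &
\end{array}
$$
Each move preserves degree. Moves $(1)$--$(3)$ add one to a counter written between two walls. Moves $(4)$--$(8)$ fetch a letter from beyond the right wall and deposit it beyond the left wall. The proof of Theorem~\ref{main} rests on two propositions about this system.

\begin{prop}\label{reversible}
The system is reversible.
\end{prop}

\begin{proof}
Since the digits and the wall are distinct words of one length, a word can begin with at most one of them, and can end with at most one of them. Grouped by state, the left sides of the moves and the stop pattern are
$$
\{C d_i,\ C\#\},\qquad\{d_*D,\ \#D\},\qquad\{Sd_i,\ S\#x\},\qquad\{d_iT_x,\ \#T_x\}.
$$
The right sides of the moves and the start pattern are
$$
\{d_*C,\ x\#C\},\qquad\{Dd_i,\ D\#\},\qquad\{\#S,\ d_iS\},\qquad\{T_x\#,\ T_xd_i\}.
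$$
In these lists $0\leq i\leq b-1$, and each entry occurs exactly once. No configuration extends two entries of the same list. This proves the first two conditions.

For a configuration $u\,q\,v$, let $u^\flat$ be the word obtained from $u$ by deleting digits from its right end for as long as possible. Moves $(1)$--$(7)$ either leave $u$ unchanged, or add or delete one digit at its right end. Thus they do not change $u^\flat$. Move $(8)$ replaces $u=u'\#$ by $u'x\#$, so it increases the length of $u^\flat$ by one. Hence a directed cycle cannot use $(8)$.

Without $(8)$, the state can only advance in the order $C,D,S,T_x$. A cycle would therefore stay in one state, and would use moves of just one of the types $(1)$, $(3)$, $(5)$, $(7)$. This is impossible, because $(1)$ and $(5)$ lengthen $u$, while $(3)$ and $(7)$ shorten it.
\end{proof}

\begin{prop}\label{count}
The first vertices of the runs are exactly the configurations
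$$
u\,\#\,d_*^{\,g}\,D\,\#\,v,
$$
where $g\geq0$, the word $u$ is arbitrary, and $v$ has length at least $b^g$. Consequently
$$
N(t)=\frac{t^{2\omega}\,\Lambda(t)}{(1-\sigma)^2}.
$$
\end{prop}

\begin{proof}
Consider a configuration $u_0\,D\,\#\,v$ extending the start pattern. Write $u_0=u_1d_*^{\,g}$, where $u_1$ does not end in $d_*$. Applying $(3)$ $g$ times gives $u_1\,D\,d_0^{\,g}\,\#\,v$. If $u_1$ does not end in $\#$, then the path ends here in state $D$, and it is not a run. So assume that $u_1=u\#$.

For $0\leq n<b^g$, let $\langle n\rangle$ be the string of $g$ digits that represents $n$ in base $b$, with the least significant digit first. Set
$$
[u,n,v]=u\,\#\,D\,\langle n\rangle\,\#\,v .
$$
We have arrived at $[u,0,v]$.

From any $[u,n,v]$, move $(4)$ and $g$ moves of type $(5)$ lead to $u\,\#\,\langle n\rangle\,S\,\#\,v$. If $v$ is empty, the path ends here and is not a run. If $v=xv'$ with $x\in\Sigma$, then move $(6)$, $g$ moves of type $(7)$, and move $(8)$ lead to
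$$
ux\,\#\,C\,\langle n\rangle\,\#\,v' .
$$
If $n=b^g-1$, then $\langle n\rangle=d_*^{\,g}$, and $g$ moves of type $(1)$ lead to a configuration extending the stop pattern. Otherwise $\langle n\rangle=d_*^{\,a}\,d_i\,y$, where $a\geq0$, $i\leq b-2$, and $y$ is a string of digits. In this case $a$ moves of type $(1)$, one of type $(2)$ and $a$ of type $(3)$ lead to
$$
ux\,\#\,D\,d_0^{\,a}\,d_{i+1}\,y\,\#\,v'=[ux,n+1,v'].
$$

Thus one letter of $v$ is consumed for each $n=0,\dots,b^g-1$. The path is a run if and only if $v$ has at least $b^g$ letters.

The first vertex determines the run, and it also determines $u$, $g$ and $v$. All words $u$ together have generating function $1/(1-\sigma)$. The words $v$ of length at least $b^g$ have generating function $\sigma^{b^g}/(1-\sigma)$. The two walls and the $g$ digits contribute $t^{2\omega+g\delta}$. Summing over $g$ gives the formula.
\end{proof}

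\begin{proof}[Proof of Theorem~\ref{main}]
The states are counted by $w_0=3+\sigma$. Moves $(1)$, $(2)$, $(3)$ and $(5)$ contribute $(2b+1)t^\delta$ to $w_1$, and the moves $(7)$ contribute $b\sigma t^\delta$. Move $(4)$ and the two patterns contribute $3t^\omega$, and the moves $(6)$ and $(8)$ contribute $2\sigma t^\omega$. Hence $w_0-w_1=w$. The result follows from Theorem~\ref{runs} and Propositions~\ref{reversible} and~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro2}]
If $A$ is a hypersurface, then $R=A\ctensor A$ is a complete intersection, and every $P_M^R$ is rational by Gulliksen's theorem \cite{Gu}. If $M$ has infinite projective dimension, the radius of convergence is at most $1$. It is a singular point by Pringsheim's theorem, and hence a pole.

Suppose that $A$ is not a hypersurface. Take the alphabet of Proposition~\ref{alphabets}$(2)$ and two distinct letters $x,y$ in it. Apply Theorem~\ref{main} with
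$$
b=2,\qquad d_0=xy,\qquad d_1=yx,\qquad \#=xx .
$$
Since $\sigma(0)=0$ and $\sigma(1)\geq2$, there is a unique $\rho>0$ with $\sigma(\rho)=1$, and $\rho<1$.

The power series $\Lambda$ has nonnegative coefficients. It converges at $\rho$, with sum $\sum_g\rho^{g\delta}$. It diverges for $t>\rho$, since then $\sigma(t)>1$ and the terms $t^{g\delta}\sigma(t)^{b^g}$ are unbounded. So its radius of convergence is $\rho$. If $\Lambda$ extended meromorphically across $\rho$, the extension would be holomorphic at $\rho$, because $\Lambda$ is bounded on $[0,\rho]$. This would contradict Pringsheim's theorem.

The series $P_k^R=(1+t)^{2r}/(1-\sigma)^2$ is rational and converges for $|t|<\rho$. By \eqref{formula}, $P_M^R$ also converges for $|t|<\rho$, and $\Lambda=f_1+f_2P_M^R$ for rational functions $f_1,f_2$. It follows that $P_M^R$ does not extend meromorphically across $\rho$. In particular its radius of convergence is $\rho$, and $\rho$ is not a pole.
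\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro1}]
Take $A$ and $\Sigma$ as in Proposition~\ref{alphabets}$(1)$, so that $R=A\otimes_kA$. Choose $m$ with $e^m\geq3$, and set $b=e^m-1$. Let the digits and the wall be all the words of length $m$, so that $\delta=\omega=m$. The module $M$ of Theorem~\ref{main} may be taken graded, and $\fm^2M=0$ because $M\subseteq\fm G$ and $\fm^3=0$.

Put $z=et$ and $n_g=b^g+mg$. Then
\begin{equation}\label{special}
p+t^jP_M^R=\frac{w+(t^{2m-1}+t^{2m})\Lambda}{(1-z)^2},
\qquad
\Lambda=\sum_{g\geq0}(b+1)^{-g}z^{n_g}.
\end{equation}

\noindent$(1)$ As a series in $z$, $\Lambda$ has radius of convergence $1$, and $n_{g+1}/n_g\to b\geq2$. By Hadamard's gap theorem it has no holomorphic continuation across any point of $|z|=1$. Since poles are isolated, it has no meromorphic continuation across any such point either. By \eqref{special}, $P_M^R$ converges for $|z|<1$ and has the same property.

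\noindent$(2)$ Set $\varepsilon=\log(b+1)/\log b-1$. This number is positive and tends to $0$ as $m\to\infty$. Write $a_+=\max(a,0)$. For $n\geq0$, the coefficient of $z^n$ in $z^{n_g}/(1-z)^2$ is
$$
(n+1-n_g)_+=(n+1-n_g)+(n_g-n-1)_+ .
$$
Since $\sum_g(b+1)^{-g}n_g$ converges, the coefficient of $z^n$ in $\Lambda/(1-z)^2$ is the sum of a polynomial of degree one in $n$ and
$$
\tau_n=\sum_{g\geq0}(b+1)^{-g}(n_g-n-1)_+ .
$$

We claim that $\tau_n\asymp n^{-\varepsilon}$, where $\asymp$ means that the ratio lies between two positive constants for large $n$. We have $n_g\asymp b^g$, so $(b+1)^{-g}n_g\asymp(b^g)^{-\varepsilon}$. Let $g_0$ be the least $g$ with $n_g>n+1$, and let $g_1$ be the least $g$ with $n_g\geq2(n+1)$. Then $b^{g_0}\asymp b^{g_1}\asymp n$, and
$$
\tfrac12(b+1)^{-g_1}n_{g_1}\ \leq\ \tau_n\ \leq\ \sum_{g\geq g_0}(b+1)^{-g}n_g .
$$
Both bounds are $\asymp n^{-\varepsilon}$, which proves the claim.

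The coefficient of $z^n$ in $w/(1-z)^2$ is eventually a polynomial in $n$ of degree at most one. So \eqref{special} gives, for large $n$,
$$
\frac{\beta_n(M)}{e^n}=\alpha n+\alpha'+e^{j-2m}\big(e\,\tau_{n+j-2m+1}+\tau_{n+j-2m}\big),
$$
where $\alpha'$ is a constant and $\alpha$ is $e^j$ times the value at $t=1/e$ of the numerator in \eqref{special}. That value is positive, because $w(1/e)=(b-2)/(b+1)\geq0$ and $\Lambda(1/e)>0$.
\end{proof}

\section{Some examples and the case of unequal growth rates}\label{examples}

\begin{example}
Let $R=k[x_1,x_2,y_1,y_2]/((x_1,x_2)^2+(y_1,y_2)^2)$, and take $m=2$ and $b=3$ in the last proof. The states have degree at most $1$ and the instructions have degree at most $3$, so we may take $j=3$. We obtain
$$
3+14t+34t^2+t^3P_M^R=\frac{3+2t-10t^2-10t^3+(t^3+t^4)\sum_{g\geq0}2^{3^g}t^{3^g+2g}}{(1-2t)^2}.
$$
The Betti numbers of $M$ are $70,146,306,640,1336,2792,\dots$. For $n\geq2$ they satisfy
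$$
\beta_n-4\beta_{n-1}+4\beta_{n-2}=
\begin{cases}
2^{3^g}&\text{if $n=3^g+2g$ or $n=3^g+2g+1$ for some $g\geq0$},\\
0&\text{otherwise.}
\end{cases}
$$
\end{example}

\begin{example}
The module can be an ideal in a normal domain. The ring $A=k[[u^3,u^2v,uv^2,v^3]]$ is Cohen--Macaulay of minimal multiplicity, hence Golod, and it is not a hypersurface. The ring $R=A\ctensor A$ is the completion of a normal affine semigroup ring, so it is a normal Cohen--Macaulay domain of dimension $4$. The module $M$ constructed in the proof of Theorem~\ref{intro2} is torsion-free. By Bourbaki's theorem \cite[Chapter VII, \S4.9]{Bo}, there is an exact sequence $0\to R^a\to M\to J\to0$ in which $J$ is an ideal. Since $\beta_n(J)=\beta_n(M)$ for $n\geq2$, the series $P_J^R$ has no pole at its radius of convergence.
\end{example}

Our machine moves arbitrary words from one half of the tape to the other, which requires the two halves to grow at the same rate. The next result shows that some condition of this kind is needed.

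\begin{prop}\label{unequal}
Let $A=k[x_1,\dots,x_e]/(x_1,\dots,x_e)^2$. Let $B$ be an Artinian local $k$-algebra with residue field $k$, and set $R=A\otimes_kB$. For every $R$-module $M$ and every $n\geq0$,
$$
|\beta^R_{n+1}(M)-e\,\beta^R_n(M)|\ \leq\ \beta_n^B(M)+\beta_{n+1}^B(M).
$$
In particular, $(1-et)P_M^R$ converges in the open disc of convergence of $P_k^B$.
\end{prop}

\begin{proof}
Let $G_\bullet$ be the minimal $R$-free resolution of $M$, and write $\beta_n=\beta_n^R(M)$. The complex $\bar G=G\otimes_Bk$ is a minimal complex of free $A$-modules of ranks $\beta_n$, and its homology is $\Tor^B(M,k)$. Since $\fm_A^2=0$, its $n$-th differential factors through a linear map $\bar G_n/\fm_A\bar G_n\to\fm_A\bar G_{n-1}$. Let $r_n$ be the rank of this map. Then
$$
\beta_n^B(M)=(\beta_n-r_n)+(e\beta_n-r_{n+1}),
$$
and both terms are nonnegative. The inequality follows on writing
$$
\beta_{n+1}-e\beta_n=(\beta_{n+1}-r_{n+1})-(e\beta_n-r_{n+1}).
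$$
For the last assertion, note that $\beta_n^B(M)\leq(\dim_kM)\,\beta_n^B(k)$.
\end{proof}

\begin{cor}
Let $e\geq f\geq1$, and set
$$
R=k[x_1,\dots,x_e]/(x_1,\dots,x_e)^2\otimes_kk[y_1,\dots,y_f]/(y_1,\dots,y_f)^2 .
$$
The Poincar\'e series of every $R$-module of the maximal curvature $e$ has a pole at $1/e$ if and only if $e>f$ or $e=f=1$.
\end{cor}

\begin{proof}
If $e>f$, then $P_M^R$ is meromorphic in the disc $|t|<1/f$ by Proposition~\ref{unequal}. If $e=f=1$, then $P_M^R$ is rational by \cite{Gu}. In both cases the point $1/e$, which is singular by Pringsheim's theorem, is a pole. If $e=f\geq2$, apply Theorem~\ref{intro1}.
\end{proof}

\begin{remark}\label{residue}
The usual passage from a module to a ring does not carry our examples over to the residue field. For $R$ and $M$ as in Theorem~\ref{intro1}, the trivial extension $R\ltimes M$ has $P_k^{R\ltimes M}=P_k^R/(1-tP_M^R)$. Since $P_M^R(t)\to\infty$ as $t$ increases to $1/e$, this series has a pole before it reaches the natural boundary. We do not know whether the radius of convergence of $P_k^R$ is a pole for every singular local ring $R$.
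\end{remark}

\end{document}
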